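# A halving proof of the noncommutative Abramovich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Huang, Kudaybergenov and Xu proved that a nonzero order-measure continuous, disjointness-preserving map between Calkin operator spaces over atomless finite von Neumann algebras forces an inclusion of the underlying function spaces. Their two proofs rest on a representation of the map by a Jordan homomorphism. We give a short direct proof: halve the identity repeatedly, keep the half with the larger image, and test the map on one step operator. We also shorten the proof of their second theorem, on positive isometries.

## 1. Introduction

Throughout, $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$ are von Neumann algebras with faithful normal semifinite traces. We write $S(\mathcal M,\tau)$ for the algebra of $\tau$-measurable operators and $\mu(x)$ for the singular value function of $x$. For a function, $\mu$ is the decreasing rearrangement of its modulus.

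A *Calkin function space* on $(0,\tau(1))$ is a linear space $E$ of measurable functions such that $g\in E$ and $\mu(f)\le\mu(g)$ imply $f\in E$. The associated operator space is
$$E(\mathcal M)=\{x\in S(\mathcal M,\tau):\mu(x)\in E\}.$$

Operators $x,y$ are *disjoint* if $x^*y=xy^*=0$. A linear map $T$ is

- *disjointness-preserving* if it sends disjoint pairs to disjoint pairs;
- *order-measure continuous* if $Tx_i\to Tx$ in measure whenever $|x_i-x|\le u_i\downarrow0$ in its domain;
- *normal* if it is positive and $0\le x_i\uparrow x$ implies $Tx_i\uparrow Tx$.

The main theorem of Fang, Huang, Kudaybergenov and Xu is the following.

**Theorem A** ([6, Theorem 1.1]). *Let $\mathcal M,\mathcal N$ be atomless, with $\tau(1)=\nu(1)<\infty$. Let $E,F$ be Calkin function spaces on $(0,\tau(1))$ with $E\not\subseteq F$. Then every disjointness-preserving linear map $T:E(\mathcal M)\to F(\mathcal N)$ that is order-measure continuous or normal is zero.*

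Their second theorem concerns *normed $\mathcal M$-bimodules*. These are normed subspaces $\mathcal E\subseteq S(\mathcal M,\tau)$ such that $uxv\in\mathcal E$ and $\|uxv\|\le\|u\|_\infty\|x\|\|v\|_\infty$ for $x\in\mathcal E$ and $u,v\in\mathcal M$. The norm is *strictly monotone* if $0\le x\le y$ and $x\ne y$ imply $\|x\|<\|y\|$.

**Theorem B** ([6, Theorem 1.3]). *Every positive linear isometry from a normed $\mathcal M$-bimodule into a normed $\mathcal N$-bimodule with strictly monotone norm is disjointness-preserving.*

### Previous proofs

The commutative case of Theorem A is due to Abramovich [2]. His proof builds on his multiplicative representation of disjointness-preserving operators [1].

The only proofs of the general case that I know are the two in [6]. Both start from a representation $Tx=w|T1|J(x)$, where $w$ is a partial isometry and $J$ is a normal Jordan $*$-homomorphism extended to measurable operators. This representation builds on a theorem of Huang, Sukochev and Zanin [8]. The first proof then constructs suitable abelian subalgebras and applies Abramovich's theorem. The second follows Abramovich's argument, using the noncommutative Radon–Nikodym theorem to find a corner on which $\tau$ and $\nu\circ J$ are comparable.

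The commutative case of Theorem B is due to Veksler (see [6, §1.3]). Noncommutative versions under other monotonicity assumptions appear in [9] and [8]. The proof in [6] combines an operator inequality of Bikchentaev [3] with an analysis of its equality case. That analysis requires a factorization theorem for positive block matrices with unbounded entries [6, §5.1].

### What is new

The main contribution is the proof of Theorem A in Section 3. It uses no representation of $T$, no Jordan homomorphisms, no Radon–Nikodym theorem and no reduction to the commutative case. It also gives a slightly stronger statement: $\mathcal N$ may have atoms, and a positive map with $T1\ne0$ needs no continuity assumption.

Section 4 replaces the equality analysis behind Theorem B by a single identity. Like the proof in [6], it treats pairs of positive elements. Section 5 adds the passage to arbitrary pairs, so that Theorem B is proved with the full definition of disjointness.

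No result of [6] is used.

## 2. Elementary facts

We use only the basic theory of measurable operators [4, 5]. For $y\in S(\mathcal N,\nu)$ and $s>0$, put
$$d(s;y)=\nu\big(\chi_{(s,\infty)}(|y|)\big).$$
A sequence $y_n$ tends to $0$ in measure exactly when $d(s;y_n)\to0$ for every $s>0$. Since $\mu(t;y)=\inf\{s>0:d(s;y)\le t\}$, we have
$$d(s;y)>t\quad\Longrightarrow\quad\mu(t;y)\ge s. \tag{1}$$

If $y,z$ are disjoint, then $|y+z|^2=|y|^2+|z|^2$, and the two summands have orthogonal supports. Hence
$$d(s;y+z)=d(s;y)+d(s;z)\qquad(y,z\text{ disjoint}). \tag{2}$$

A Calkin function space $G$ on $(0,1)$ is invariant under dilations:
$$g=\mu(g)\in G,\quad 0<\alpha\le1\quad\Longrightarrow\quad g(\alpha\,\cdot)\in G. \tag{3}$$
Indeed, $g(\cdot/2)$ is equimeasurable with the sum of $g\chi_{(0,1/2)}$ and its translate by $1/2$, and both summands lie in $G$. Iteration and the monotonicity of $g$ give (3). In particular, a nonzero $G$ contains the constants.

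We also use two standard facts. Every bimodule, and in particular $E(\mathcal M)$, is closed under adjoints and spanned by its positive elements. In an atomless algebra with a finite faithful normal trace, every projection is the sum of two orthogonal projections of equal trace.

## 3. Proof of Theorem A

After rescaling the traces and the interval, we may assume $\tau(1)=\nu(1)=1$. Each of the two continuity hypotheses in Theorem A implies
$$0\le x_n\uparrow x\ \text{ in }E(\mathcal M)\quad\Longrightarrow\quad Tx_n\to Tx\ \text{ in measure}. \tag{C}$$
For an order-measure continuous map, take $u_n=x-x_n$ in the definition. For a normal map, use the standard fact that, when the trace is finite, $y_n\downarrow0$ implies $y_n\to0$ in measure [4, Theorem 2.6.3].

Theorem A is therefore contained in case (a) of the following result.

**Theorem 1.** *Let $\tau(1)=\nu(1)=1$ and let $\mathcal M$ be atomless. Let $E\neq\{0\}$ and $F$ be Calkin function spaces on $(0,1)$. Let $T:E(\mathcal M)\to F(\mathcal N)$ be a linear map that sends disjoint positive elements to disjoint elements. Suppose that either*

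*(a) $T\ne0$ and $T$ satisfies (C), or*

*(b) $T$ is positive and $T1\ne0$.*

*Then $E\subseteq F$.*

**Proof.** Since $E$ contains the constants, $\mathcal M\subseteq E(\mathcal M)$. Assume (a).

*Step 1: an additive function on projections.* Every positive element of $E(\mathcal M)$ is the increasing limit of a sequence of finite positive combinations of its spectral projections. So (C) and $T\ne0$ give a projection $p$ with $Tp\ne0$. Choose $\varepsilon>0$ with $d(\varepsilon;Tp)>0$, and define
$$m(q)=d(\varepsilon;Tq)$$
for projections $q\in\mathcal M$. By (2), $m$ is additive on orthogonal projections. In particular, $c:=m(1)$ satisfies $0<m(p)\le c\le1$.

*Step 2: halving.* Put $q_0=1$. Split $q_n$ into two projections of equal trace, and let $q_{n+1}$ be one with the larger value of $m$. Then
$$\tau(q_n)=2^{-n},\qquad m(q_n)\ge c\,2^{-n}.$$
Since $1-q_n\uparrow1$, condition (C) gives $m(q_n)\to0$. The orthogonal projections $p_k=q_k-q_{k+1}$ therefore satisfy
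$$\sum_{k\ge n}m(p_k)=m(q_n)\ge c\,2^{-n}. \tag{4}$$

*Step 3: a test operator.* Let $f\in E$. Put $g=1+\mu(f)\in E$ and
$$a_k=g(2^{-k}),\qquad x=\sum_{k\ge1}a_kp_k\in S(\mathcal M,\tau).$$
The numbers $a_k$ are positive and nondecreasing, and $\tau(p_k)=2^{-k-1}$. So $\mu(x)$ equals $a_k$ on $[2^{-k-1},2^{-k})$ and vanishes on $[1/2,1)$. Thus $\mu(x)\le g$, and $x\in E(\mathcal M)$.

For $1\le n\le K$, the operator $x$ is the sum of $a_np_n,\dots,a_Kp_K$ and a positive remainder in $E(\mathcal M)$, all pairwise disjoint. By (2), and because $a_k\ge a_n$ for $k\ge n$,
$$d(\varepsilon a_n;Tx)\ \ge\ \sum_{k=n}^K d(\varepsilon a_n;a_kTp_k)\ \ge\ \sum_{k=n}^K m(p_k).$$
Letting $K\to\infty$ and using (4), we obtain
$$d(\varepsilon a_n;Tx)\ge c\,2^{-n}\qquad(n\ge1). \tag{5}$$

Given $t\in(0,1)$, choose $n\ge1$ with $2^{-n}\le t<2^{-n+1}$. Then $ct/2<c\,2^{-n}$, so (5) and (1) give
$$\mu(ct/2;Tx)\ \ge\ \varepsilon a_n\ \ge\ \varepsilon g(t)\ \ge\ \varepsilon\mu(t;f).$$
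By (3), the left side belongs to $F$ as a function of $t$. Hence $f\in F$. This proves case (a), and with it Theorem A.

In case (b), take $p=1$ in Step 1 and construct $q_n$ and $x$ in the same way. Since $x\ge a_nq_n$, we have $Tx\ge a_nTq_n\ge0$. Singular value functions, and hence distribution functions, are monotone on positive operators [5, Lemma 2.5]. Therefore
$$d(\varepsilon a_n;Tx)\ge m(q_n)\ge c\,2^{-n}.$$
This is (5), and the proof ends as before. ∎

Step functions also serve as test elements in [2] and [6]. There, the representation theorem and a Radon–Nikodym derivative provide a comparison of traces on *all* projections in some corner. The proof above needs only a one-sided estimate along *one* chain of projections, and halving supplies it.

## 4. Positive isometries

Let $T:\mathcal E\to\mathcal F$ be an isometry as in Theorem B. By polar decomposition, every bimodule norm satisfies $\||z|\|=\|z\|$.

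**Proof of Theorem B for positive pairs.** Let $x,y\in\mathcal E_+$ with $xy=0$, and put $a=Tx\ge0$ and $b=Ty\ge0$. Since $|x-y|=x+y$ and $T$ is an isometry,
$$\|a+b\|=\|a-b\|=\big\||a-b|\big\|.$$
Let $p=\chi_{[0,\infty)}(a-b)$ and $q=1-p$, and let $u$ be the unitary $p-q$. Then $|a-b|=p(a-b)p-q(a-b)q$, so
$$|a-b|+2(pbp+qaq)=p(a+b)p+q(a+b)q=\tfrac12\big((a+b)+u(a+b)u\big). \tag{6}$$
The right side has norm at most $\|a+b\|=\||a-b|\|$. Strict monotonicity forces $pbp+qaq=0$, and both terms vanish because they are positive. Thus $b^{1/2}p=a^{1/2}q=0$, and
$$ab=a(pb)+(aq)b=0.\qquad∎$$

The choice of $p$ and $u$ and the norm estimate come from [3, 9, 6]. The simplification is to keep the explicit remainder $2(pbp+qaq)$ in (6).

This already gives the inclusion asserted in [6, Theorem 5.8], without any discussion of normality.

**Corollary 2.** *Let $\mathcal M$ be atomless and $\tau(1)=\nu(1)<\infty$. Let the Calkin spaces $E(\mathcal M)$ and $F(\mathcal N)$ carry bimodule norms, the second of them strictly monotone. If there is a positive linear isometry $T:E(\mathcal M)\to F(\mathcal N)$, then $E\subseteq F$.*

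**Proof.** We may assume $E\ne\{0\}$ and $\tau(1)=1$. Then $T1\ne0$, and $T$ preserves disjointness of positive elements. Apply Theorem 1(b). ∎

## 5. From positive pairs to arbitrary pairs

The next proposition completes the proof of Theorem B. It is not needed for Theorem A or Corollary 2. We use the familiar construction of a Jordan homomorphism from support projections, as in Yeadon [10]; see also [7, 8]. The argument is arranged so that $T$ need not be normal and bounded operators need not be dense in its domain.

**Proposition 3.** *Let $T:\mathcal E\to\mathcal F$ be a bounded positive linear map from a normed $\mathcal M$-bimodule to a normed $\mathcal N$-bimodule. If $T$ preserves disjointness of positive elements, then $T$ is disjointness-preserving.*

**Proof.** Write $z\circ a=za+az$. For a projection $p\in\mathcal M$, let $\hat p\in\mathcal N$ be the supremum of the support projections of the operators $T(pap)$, $a\in\mathcal E_+$. By hypothesis, $pq=0$ implies $\hat p\hat q=0$. Put $e=\hat1$, so that $\hat p\le e$ for all $p$.

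*Step 1: $T(p\circ a)=\hat p\circ Ta$ for every projection $p$ and every $a\in\mathcal E$.*

We may assume $a\ge0$. Put $q=1-p$, $P=\hat p$ and
$$b=T(pap),\qquad w=T(paq+qap),\qquad b'=T(qaq).$$
Then $b$ is supported under $P$, and $b'$ under $1-P$. For all real $t$,
$$t^2b+tw+b'=T\big((tp+q)a(tp+q)\big)\ge0.$$
Compress by $P$, divide by $|t|$, and let $t\to0$ from both sides. Since the positive cone is closed in measure, $PwP=0$. Compressing by $1-P$ and letting $t\to\pm\infty$ gives $(1-P)w(1-P)=0$ in the same way. Hence $P\circ w=w$, and
$$P\circ Ta=2b+w=T(p\circ a).$$

*Step 2: for each self-adjoint $h\in\mathcal M$ there is a unique self-adjoint $J(h)\in e\mathcal Ne$ such that*
$$T(h\circ a)=J(h)\circ Ta\qquad(a\in\mathcal E). \tag{7}$$

For existence, it suffices by linearity to treat $0\le h\le1$. Binary expansion gives a norm convergent series $h=\sum_{n\ge1}2^{-n}p_n$, where the $p_n$ are spectral projections of $h$. Put $J(h)=\sum_{n\ge1}2^{-n}\hat p_n$. Then $0\le J(h)\le e$. Equation (7) follows from Step 1, the boundedness of $T$, and the estimate $\|z\circ a\|\le2\|z\|_\infty\|a\|$ in both bimodules.

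For uniqueness, suppose that $H=H^*\in e\mathcal Ne$ anticommutes with every $b\in T(\mathcal E_+)$. Then $H^2$, and hence $|H|$, commutes with $b$. Therefore
$$0\le HbH=-H^2b=-|H|\,b\,|H|\le0.$$
It follows that $bH=0$ for all such $b$, so $H=eH=0$.

*Step 3: the Jordan identities.*

By Step 2, $J$ is real-linear and bounded, and $J(p)=\hat p$. Extend it complex-linearly to $\mathcal M$. Then $J$ preserves adjoints, and (7) holds for all $h\in\mathcal M$.

Since $J$ sends orthogonal projections to orthogonal projections, $J(h^2)=J(h)^2$ for self-adjoint $h$ with finite spectrum. Continuity and polarization give $J(z\circ z')=J(z)\circ J(z')$ for all $z,z'\in\mathcal M$. The identity $2zaz=z\circ(z\circ a)-z^2\circ a$ now yields
$$T(zaz)=J(z)\,T(a)\,J(z),\qquad J(zz^*z)=J(z)J(z)^*J(z) \tag{8}$$
for $z\in\mathcal M$ and $a\in\mathcal E$. In particular, $J$ preserves partial isometries.

*Step 4: conclusion.*

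Let $x,y\in\mathcal E$ be disjoint, with polar decompositions $x=u|x|$ and $y=v|y|$. Then $u$, $v$ and $u\pm v$ are partial isometries. Hence so are $U=J(u)$, $V=J(v)$ and $U\pm V$. It follows that
$$U^*U+V^*V=\tfrac12\big(|U+V|^2+|U-V|^2\big)\le1,$$
so the projections $U^*U$ and $V^*V$ are orthogonal. The same argument applies to $UU^*$ and $VV^*$. Thus $UV^*=U^*V=0$.

Finally, $x=ux^*u$ and $y=vy^*v$. By (8),
$$Tx=U\,T(x^*)\,U,\qquad Ty=V\,T(y^*)\,V,$$
and these two operators are disjoint. ∎

## References

1. Y. A. Abramovich, *Multiplicative representation of disjointness preserving operators*, Indag. Math. **45** (1983), 265–279.
2. Y. A. Abramovich, *Operators preserving disjointness on rearrangement invariant spaces*, Pacific J. Math. **148** (1991), 201–206.
3. A. M. Bikchentaev, *Block projection operators in normed solid spaces of measurable operators*, Russian Math. **56** (2012), no. 2, 75–79.
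4. P. G. Dodds, B. de Pagter and F. A. Sukochev, *Noncommutative Integration and Operator Theory*, Birkhäuser, 2023.
5. T. Fack and H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. **123** (1986), 269–300.
6. K. Fang, J. Huang, K. Kudaybergenov and R. Xu, *Disjointness-preserving mappings on Calkin operator spaces and positive isometries*, arXiv:2607.26563 (2026).
7. G. Hong, S. K. Ray and S. Wang, *Maximal ergodic inequalities for some positive operators on noncommutative $L_p$-spaces*, arXiv:1907.12967.
8. J. Huang, F. Sukochev and D. Zanin, *Logarithmic submajorisation and order-preserving linear isometries*, J. Funct. Anal. **278** (2020); arXiv:1808.10557.
9. F. Sukochev and A. Veksler, *Positive linear isometries in symmetric operator spaces*, Integral Equations Operator Theory **90** (2018).
10. F. J. Yeadon, *Isometries of non-commutative $L^p$-spaces*, Math. Proc. Cambridge Philos. Soc. **90** (1981), 41–50.
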